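\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{definition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TS}{\mathscr{T}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\FC}{\mathcal{F}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title[A fan with seven rays]{A fan with seven rays, and higher convexity in tropical geometry}
\author{Claude}
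\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives short proofs of the theorems of Adiprasito and Babaee on the Nisse--Sottile conjecture. The local convexity of complements of tropical varieties is deduced from the divergence theorem. The failure of global convexity, in every dimension and codimension at least two, is read off from one explicit fan in $\RR^4$ with seven rays. The same fan yields their two non-approximability theorems for positive currents, with no use of extremal currents.
\end{abstract}
\maketitle

\section{Introduction}

The components of an open set in $\RR^n$ are convex precisely when two points that are separated in a line section are also separated in the whole set. Gromov \cite{Gromov} extended this to \emph{$m$-convexity}, in which lines are replaced by $m$-planes and pairs of points by $(m-1)$-cycles. He showed that for domains with smooth boundary the property is governed by curvature, and is therefore local.

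Henriques \cite{Henriques} proposed $m$-convexity for complements of amoebas of varieties of codimension $m$, and a local form of it was established by Mikhalkin \cite{Mikhalkin} and Rashkovskii \cite{Rashkovskii}. Nisse and Sottile \cite{NS} made the corresponding conjecture for tropical varieties and proved it for curves and hypersurfaces. Adiprasito and Babaee \cite{AB} settled the question with the following pair of results.

\begin{mtheorem}\label{A}
If $\Ccal\subseteq\RR^n$ is a $k$-dimensional tropical variety, then $\RR^n\setminus\Ccal$ is locally $(n-k)$-convex.
\end{mtheorem}

\begin{mtheorem}\label{B}
Whenever $2\le k\le n-2$, some $k$-dimensional tropical fan in $\RR^n$ has a complement that is not globally $(n-k)$-convex.
\end{mtheorem}

Our main purpose is to prove these two theorems by elementary means. In \cite{AB}, Theorem~\ref{A} is obtained by attaching a closed positive current to $\Ccal$, applying the pseudoconcavity theorem of Forn{\ae}ss--Sibony \cite{FS} to its support, and returning to $\RR^n$ through Hartogs figures. In Section~\ref{sec-local} we instead integrate the Laplacian of one explicit function over $\Ccal$.

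For Theorem~\ref{B}, the construction in \cite{AB} starts from a Cayley polytope, obtains weights from a nef divisor, passes to a double cover, perturbs it into general position while keeping it balanced, and concludes by Alexander duality. In Section~\ref{sec-fan} we write down seven vectors in $\RR^4$ and a plane. Balancing follows from three linear relations, and the offending cycle is a sum of four small spheres.

Adiprasito and Babaee also drew two consequences for currents. The first extends the counter-example of Babaee--Huh \cite{BH} to Demailly's Hodge conjecture for positive currents \cite{Demailly}.

\begin{mtheorem}\label{C}
Whenever $2\le k\le n-2$, some smooth projective toric $n$-fold carries a strongly positive closed current of bidimension $(k,k)$ whose class is integral, of type $(n-k,n-k)$, and which is not a weak limit of nonnegative real combinations of $k$-dimensional subvarieties.
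\end{mtheorem}

The proofs in \cite{BH,AB}, and the recent account in \cite[\S2.5]{Babaee26}, depend on the extremality of a tropical current, which is proved by Fourier analysis, and on Milman's converse to the Krein--Milman theorem. Section~\ref{sec-currents} keeps the tropical currents of \cite{Babaee14} and the Hodge index obstruction of \cite{BH}, but uses only the support and the cohomology class of the current. The second consequence is recovered in Section~\ref{sec-moll}.

\begin{mtheorem}\label{D}
Whenever $2\le k\le n-2$, there is a closed positive current $\TS$ of bidimension $(k,k)$ on $(\CC^*)^n$ admitting no family of mollifiers $\mu_t$ for which the sets $\Supp(\mu_t\star\TS)$ have smooth boundary and converge to $\Supp\TS$ in the Hausdorff sense on compact sets.
\end{mtheorem}

\section{Convexity and balancing}

We use the conventions of \cite{AB}.

\begin{definition}
Let $A\subseteq\RR^n$ be closed. Its complement is \emph{globally $m$-convex} if
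\[
\widetilde H_{m-1}(L\setminus A)\longrightarrow\widetilde H_{m-1}(\RR^n\setminus A)
\]
is injective for every affine $m$-plane $L$.

An \emph{$m$-cap} for $A$ is an open round disk $B$ in an affine $m$-plane such that $B\cap A$ is nonempty and compact, and such that, for some vector $v$, the disk $B+\epsilon v$ misses $A$ for all small $\epsilon>0$. The complement of $A$ is \emph{locally $m$-convex} if $A$ has no $m$-cap.
\end{definition}

For a rational polyhedron $\sigma$, let $H_\sigma$ be the linear space parallel to it. For a facet $\tau$ of $\sigma$, let $u_{\sigma/\tau}$ be a lattice vector that points from $\tau$ into $\sigma$ and generates $(H_\sigma\cap\ZZ^n)/(H_\tau\cap\ZZ^n)$.

\begin{definition}
Weights $w(\sigma)\in\RR$ on the $k$-cells of a finite rational polyhedral complex are \emph{balanced} if
\[
\sum_{\sigma\supset\tau}w(\sigma)\,u_{\sigma/\tau}\in H_\tau
\]
for every $(k-1)$-cell $\tau$. A \emph{tropical variety} of dimension $k$ is such a complex, of pure dimension $k$, with positive balanced weights.
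\end{definition}

We use the same letter for a complex and for the union of its cells.

\section{Local convexity from the divergence theorem}\label{sec-local}

Fix any inner product on $\RR^n$. Let $\Delta_\sigma$ and $\nabla_\sigma$ denote the Laplacian and the gradient along a cell $\sigma$, and let $\covol(\sigma)>0$ be the covolume of $H_\sigma\cap\ZZ^n$ in $H_\sigma$.

\begin{lemma}\label{green}
Let $\Ccal$ be a tropical variety of dimension $k$. If $g$ is of class $C^2$ near $\Ccal$ and vanishes outside a bounded set, then
\[
\sum_{\dim\sigma=k}w(\sigma)\covol(\sigma)\int_\sigma\Delta_\sigma g=0 .
\]
\end{lemma}

\begin{proof}
Let $\nu_{\sigma/\tau}$ be the inward unit normal of $\sigma$ along a facet $\tau$. By the divergence theorem, the sum equals
\[
-\sum_\tau\int_\tau\Big\langle\nabla g,\ \sum_{\sigma\supset\tau}w(\sigma)\covol(\sigma)\,\nu_{\sigma/\tau}\Big\rangle .
\]
Since volume is base times height, $\covol(\sigma)\,\nu_{\sigma/\tau}$ is the component of $\covol(\tau)\,u_{\sigma/\tau}$ orthogonal to $H_\tau$. So each inner sum vanishes by balancing.
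\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $B$ is an $(n-k)$-cap for $\Ccal$, with vector $v$, and pick $p\in B\cap\Ccal$. The vector $v$ is not parallel to $B$, since otherwise $B+\epsilon v$ would contain $p$ for small $\epsilon$. Take affine coordinates
\[
(x,t,y)\in\RR^{n-k}\times\RR\times\RR^{k-1}
\]
in which $B$ is a ball about $x=0$ in the plane $\{t=2,\ y=0\}$, and $v$ points in the positive $t$-direction.

We rescale the three factors in turn. Scale $x$ so that $B$ has radius greater than $1$, while $|x|<1$ on $B\cap\Ccal$. Next scale $t-2$ so that, within $\{y=0\}$, the variety $\Ccal$ misses the compact set
\[
\{|x|=1,\ 0\le t\le3\}\ \cup\ \{|x|\le1,\ t=3\}.
\]
This is possible because $\Ccal$ is closed and misses $B+\epsilon v$. Finally scale $y$ so that the same holds for all $|y|\le3$. Then $\Ccal$ meets the boundary of the box
\[
Q=\{|x|\le1,\ 0\le t\le3,\ |y|\le3\}
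\]
only where $t=0$ or $|y|=3$. Hence the function
\[
f=|x|^2+t^2-|y|^2
\]
is at most $1$ on $\Ccal\cap\partial Q$, whereas $f(p)\ge4$.

Use the inner product $|dx|^2+dt^2+k\,|dy|^2$. The second derivative of $f$ along a unit vector is at least $-2/k$, and it equals $2$ if the vector has no $y$-component. Every $k$-dimensional linear space contains a unit vector of the latter kind, as $y$ has only $k-1$ coordinates. Therefore, on each $k$-cell,
\[
\Delta_\sigma f\ \ge\ 2-\frac{2(k-1)}{k}\ >\ 0 .
\]
Put $h=\max(f-2,0)$ on $Q$ and $h=0$ elsewhere. Then $h^3$ is of class $C^2$ near $\Ccal$, and
\[
\Delta_\sigma(h^3)=3h^2\,\Delta_\sigma f+6h\,|\nabla_\sigma f|^2\ \ge\ 0,
\]
with strict inequality near $p$. This contradicts Lemma~\ref{green}.
\end{proof}

\begin{remark}
Lemma~\ref{green} is a metric form of the tropical Stokes formula \cite[\S3]{Gubler}; see \cite{BBS} for balancing in Euclidean terms. It lets one treat $\Ccal$ as a minimal variety for every inner product. Indefinite quadratic forms are classical barriers for minimal submanifolds \cite{Hildebrandt,Dierkes}.
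\end{remark}

\section{A counter-example with seven rays}\label{sec-fan}

Let $E$ consist of the standard basis $e_1,\dots,e_4$ of $\RR^4$ and the vectors
\[
a=(-1,-2,-3,-1),\qquad b=(-1,-1,-1,1),\qquad c=(1,1,1,-2).
\]
They satisfy
\[
e_1+2e_2+3e_3+e_4+a=0,\qquad e_1+e_2+e_3-e_4+b=0,\qquad e_4+b+c=0 .
\]
Let $R$ be the $3\times7$ matrix of coefficients of these relations, and let $M=R^{\mathsf T}R$:
\[
\begin{array}{c|ccccccc}
M&e_1&e_2&e_3&e_4&a&b&c\\ \hline
e_1&2&3&4&0&1&1&0\\
e_2&3&5&7&1&2&1&0\\
e_3&4&7&10&2&3&1&0\\
e_4&0&1&2&3&1&0&1\\
a&1&2&3&1&1&0&0\\
b&1&1&1&0&0&2&1\\
c&0&0&0&1&0&1&1
\end{array}
\]
Let $\FC$ consist of the fourteen cones $\cone(u,u')$ with $u\ne u'$ and $M_{uu'}>0$, weighted by $M_{uu'}$, together with their faces. Write
\[
P=\{x\in\RR^4: x_1=x_2=x_3\}
\]
for the plane that contains $e_4$, $b$ and $c$.

\begin{lemma}\label{fan}
$\FC$ is a unimodular fan, and its weights are balanced.
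\end{lemma}

\begin{proof}
The cones fall into three groups, each of which forms a fan:
\begin{enumerate}
\item[(i)] nine cones of the complete simplicial fan with rays $e_1,\dots,e_4,a$;
\item[(ii)] the faces $\cone(b,e_i)$, $i\le3$, of the simplicial cone spanned by $b,e_1,e_2,e_3$;
\item[(iii)] $\cone(b,c)$ and $\cone(c,e_4)$, from the complete fan in $P$ with rays $e_4,b,c$.
\end{enumerate}
It suffices to check that different groups meet only in common rays.

A point of (i) is either nonnegative with $x_1x_2x_3=0$, or of the form $\alpha a+\beta e_j$ with $\alpha>0$. In the second case $x_1,x_2,x_3$ are not all equal, and they are pairwise distinct if $x_4>0$, for then $j=4$. Thus (i) meets $P$ only in the ray of $e_4$. A point $\alpha b+\beta e_i$ of (ii) with $\alpha>0$ has $x_4>0$ and two equal negative entries among $x_1,x_2,x_3$. Thus (ii) meets (i) only in the rays of $e_1,e_2,e_3$. Finally, (ii) meets $P$ only in the ray of $b$.

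Each of the fourteen pairs $u,u'$ has a $2\times2$ minor equal to $\pm1$, so $\FC$ is unimodular. The rows of $M$ are combinations of the rows of $R$, so
\begin{equation}\label{rows}
\sum_{u'\in E}M_{uu'}\,u'=0\qquad\text{for all }u\in E .
\end{equation}
Modulo $u$, this is the balancing condition at the ray of $u$.
\end{proof}

Let $S_i$ be the relative interior of $\cone(b,e_i)$ for $i=1,2,3$, and let
\[
S_4=P\setminus\cone(b,e_4).
\]
Each $S_i$ is a connected open subset of a plane. It is also open in $\FC$; for $S_4$ this holds because $c$ lies only in the two cones (iii). The four sets come together along the ray of $b$, and $S_4$ is so wide that a single affine plane crosses all four.

\begin{proof}[Proof of Theorem~\ref{B}]
Put $m=n-k\ge2$. Write $\RR^n=\RR^4\oplus\RR^{k-2}\oplus W$, with $W=\RR^{m-2}$, and consider the $k$-dimensional tropical fan
\[
\FC_{k,n}=\FC\times\RR^{k-2}\times\{0\}.
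\]
Call the four sets $S_i\times\RR^{k-2}\times\{0\}$ \emph{sheets}. A \emph{meridian} of a sheet is a small $(m-1)$-sphere about one of its points, in an $m$-plane transversal to the sheet. Near such a point $\FC_{k,n}$ is a $k$-plane, so all nearby meridians are homologous up to sign in the complement. As the $i$-th sheet is connected, all its meridians have the same class up to sign. Denote it by $\kappa_i\in H_{m-1}(\RR^n\setminus\FC_{k,n})$.

Near $b$, the $(m+1)$-plane $\{x\in\RR^4:x_4=1\}+W$ meets $\FC_{k,n}$ in four rays issuing from $b$, one in each sheet. Their directions are $e_1$, $e_2$, $e_3$ and $2b+c=-e_1-e_2-e_3$. Take a small $m$-sphere about $b$ in this plane, and remove small disks around its four points on these rays. What remains is a chain in $\RR^n\setminus\FC_{k,n}$ bounded by four meridians. With suitable signs, then,
\[
\kappa_1+\kappa_2+\kappa_3+\kappa_4=0 .
\]

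Now consider the $m$-plane
\[
L=\{x\in\RR^4:\ x_1+x_2+x_3=3,\ x_4=1\}+W .
\]
It contains the four points
\[
p_i=b+6e_i\in S_i\quad(i=1,2,3),\qquad p_4=(1,1,1,1)=c+3e_4\in S_4 .
\]
It is transversal to the sheets, because the map $(x_1+x_2+x_3,\,x_4)$ sends $b$ to $(-3,1)$ and each $e_i$ to $(1,0)$ or $(0,1)$. Let $\gamma_i\subset L$ be a small sphere about $p_i$, oriented so as to represent $\kappa_i$. The cycle
\begin{equation}\label{zeta}
\zeta=\gamma_1+\gamma_2+\gamma_3+\gamma_4
\end{equation}
bounds in $\RR^n\setminus\FC_{k,n}$. It does not bound in $L\setminus\FC_{k,n}$, since it generates $H_{m-1}(L\setminus\{p_1\})\cong\ZZ$.
\end{proof}

\begin{remark}
In the terminology of \cite{BH}, $-M$ is the tropical Laplacian of $\FC$. Building such a matrix from linear relations is familiar from the stress matrices of rigidity theory. Our third relation trades a negative weight on $\cone(b,e_4)$ for a positive weight on the rest of $P$, a device taken from \cite[\S5]{BH}. The relation among the $\kappa_i$ is the usual vertex relation for a spatial graph. As in \cite{AB}, the underlying cause of non-convexity is that $L$ crosses a set of cones whose removal disconnects the link of the fan.
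\end{remark}

The next section needs one more property of $\FC$.

\begin{lemma}\label{unique}
Any balanced real weights on $\FC$ are a multiple of the given ones.
\end{lemma}

\begin{proof}
Subtract a multiple of the given weights so that $\cone(c,e_4)$ has weight zero. Visit the rays $c,b,e_4,a,e_1,e_2$ in this order. At each of them, the cones not yet known to have weight zero have linearly independent directions modulo the ray. Balancing forces their weights to vanish too, and this exhausts all cones.
\end{proof}

\section{Non-approximable positive currents}\label{sec-currents}

Choose a smooth projective toric fourfold $X$, with fan $\Sigma$, such that each cone of $\FC$ is a union of cones of $\Sigma$. For instance, take a rational hyperplane arrangement that cuts out the cones of $\FC$. Its fan is the normal fan of a zonotope, and has a smooth projective refinement \cite[Theorem 11.1.9]{CLS}. For a $2$-cone $\sigma\in\Sigma$, let $w(\sigma)$ be the weight of the cone of $\FC$ containing $\sigma$, or $0$ if there is none. These weights are balanced.

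We use the following standard facts \cite[Chapters 3 and 5]{Fulton}. The divisors $D_r$, indexed by the primitive ray generators of $\Sigma$, satisfy
\begin{equation}\label{lin}
\sum_r\ell(r)\,D_r=0\quad\text{in }H^2(X,\RR)
\end{equation}
for each linear form $\ell$. Distinct divisors $D_r,D_{r'}$ meet transversally in a smooth surface $V_\sigma$ if $\sigma=\cone(r,r')\in\Sigma$, and are disjoint otherwise. The $V_\sigma$ generate $H^4(X,\ZZ)$. The chart $U_\sigma\cong\CC^2\times(\CC^*)^2$ meets $V_\sigma$ in $\{0\}\times(\CC^*)^2$, and misses the other surfaces $V_{\sigma'}$.

For $\sigma=\cone(r,r')$, let $\DD_\sigma\subset U_\sigma$ be the closure of $\{s^rt^{r'}:0<|s|,|t|\le1\}$, where $s^r=(s^{r_1},\dots,s^{r_4})$. It is a closed bidisk. Averaging over $G=(S^1)^4$ with its Haar probability measure gives the strongly positive current
\[
\TS=\sum_\sigma w(\sigma)\int_G[g\DD_\sigma]\,dg .
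\]
This is the tropical current of \cite{Babaee14,BH}. The next two lemmas are special cases of results in \cite{BH}, and we prove them directly.

\begin{lemma}\label{current}
The current $\TS$ is closed, and $\{\TS\}\cdot V_\sigma=w(\sigma)$ for all $\sigma$. If $w(\sigma)=0$, then the class of $V_\sigma$ is represented by a smooth form $\eta_\sigma$ whose support misses $\Supp\TS$.
\end{lemma}

\begin{proof}
As $\TS$ is $G$-invariant, it suffices to test closedness on $G$-invariant $3$-forms $\alpha$. Let $\DD_r$ be the closure of $\{s^r:0<|s|\le1\}$. Let $\xi(r)$ be the vector field generating the circle action $\theta\mapsto(e^{2\pi i\theta})^r$; it is linear in $r$. The boundary of $\DD_\sigma$ consists of the solid torus swept out by $\DD_r$ under the flow of $\xi(r')$, and the one with $r$ and $r'$ exchanged. Stokes' theorem gives
\[
\langle\TS,d\alpha\rangle=\sum_r\int_{\DD_r}\iota_{\xi(\hat r)}\,\alpha,
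\qquad\text{where}\quad \hat r=\sum_{r'}w(\cone(r,r'))\,r' .
\]
By balancing, $\hat r$ is a multiple of $r$. So $\xi(\hat r)$ is tangent to the real surface $\DD_r$, and every integrand vanishes.

The bidisk $g\DD_\sigma$ meets $V_\sigma$ once, transversally, at its center, and misses the other $V_{\sigma'}$. Let $\eta_\sigma$ be a Thom form of $V_\sigma$ supported away from the compact sets $G\,\partial\DD_\sigma$ and $G\,\DD_{\sigma'}$, $\sigma'\neq\sigma$. Then $\langle\TS,\eta_\sigma\rangle=w(\sigma)$, and both remaining claims follow.
\end{proof}

For $u\in E$, let $\varphi_u$ be the function on $\FC$ that is linear on each cone, equals $1$ at $u$, and vanishes at the other six vectors of $E$. Put $\Phi_u=\sum_{r\in\FC}\varphi_u(r)D_r$.

\begin{lemma}\label{matrix}
We have $\{\TS\}\cdot\Phi_u\cdot\Phi_{u'}=M_{uu'}$ for all $u,u'\in E$.
\end{lemma}

\begin{proof}
Let $r\in\FC$ be a ray generator of $\Sigma$, and let $\ell$ be a linear form with $\ell(r)=\varphi_u(r)$. By \eqref{lin} and Lemma~\ref{current},
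\[
\{\TS\}\cdot\Phi_u\cdot D_r=\sum_{r'}w(\cone(r,r'))\,(\varphi_u-\ell)(r'),
\]
summed over the $2$-cones of positive weight at $r$. If $r\notin E$, take $\ell=\varphi_u$ on the cone of $\FC$ containing $r$; the sum is then $0$. If $r\in E$, unimodularity shows that each $r'$ differs by a multiple of $r$ from the corresponding neighbor of $r$ in $\FC$. The sum is then $\sum_{u'\in E}M_{ru'}(\varphi_u-\ell)(u')$, which equals $M_{ru}$ by \eqref{rows}. Now expand $\Phi_{u'}$.
\end{proof}

\begin{proposition}\label{separate}
There is a smooth real $(2,2)$-form $\Theta$ on $X$ such that $\langle\TS,\Theta\rangle<0$, while $\int_Z\Theta\ge0$ for every irreducible surface $Z\subset X$.
\end{proposition}

\begin{proof}
Fix a K\"ahler form $\omega$. Choose a smooth function $\chi\ge0$ that vanishes on $\Supp\TS$ and equals $1$ on the support of each $\eta_\sigma$ with $w(\sigma)=0$. For every $\epsilon>0$, the current $\TS$ is negative on $\Theta=(\chi-\epsilon)\,\omega^2$. If none of these forms works, there are irreducible surfaces $Z_i$ with
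\[
\int_{Z_i}\chi\,\omega^2\Big/\int_{Z_i}\omega^2\longrightarrow0 .
\]
On complex tangent planes, any smooth $4$-form is bounded by a constant times $\omega^2$. This has two consequences. First, the classes $\{Z_i\}/\int_{Z_i}\omega^2$ are bounded, so we may assume that they converge to a class $\beta$, and $\beta\cdot\{\omega\}^2=1$. Second, if $w(\sigma)=0$, then $|\int_{Z_i}\eta_\sigma|$ is at most a constant times $\int_{Z_i}\chi\,\omega^2$, and so $\beta\cdot V_\sigma=0$.

The weights $\sigma\mapsto\beta\cdot V_\sigma$ are balanced, as one sees by multiplying \eqref{lin} by $\beta\cdot D_r$ for the forms $\ell$ with $\ell(r)=0$. They are supported on $\FC$, and balancing at the rays $r\notin E$ makes them constant on each cone of $\FC$. Lemma~\ref{unique} and Poincar\'e duality give $\beta=\lambda\{\TS\}$, and pairing with $\omega^2$ shows that $\lambda>0$. By Lemma~\ref{matrix},
\[
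\beta\cdot\Phi_a^2=\beta\cdot\Phi_c^2=\lambda,\qquad\beta\cdot\Phi_a\cdot\Phi_c=0 .
\]
For large $i$, the pullbacks of $\Phi_a$ and $\Phi_c$ to a resolution of $Z_i$ therefore have a positive definite intersection matrix. But by the Hodge index theorem, the intersection form on the divisor classes of a smooth projective surface has only one positive eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
On $Y=X\times\PP^{k-2}\times\PP^{n-k-2}$, consider
\[
\TS_{k,n}=\TS\otimes[\PP^{k-2}]\otimes\vartheta,
\]
where $\vartheta$ is the Haar probability measure on $(S^1)^{n-k-2}\subseteq\PP^{n-k-2}$. This current is closed, strongly positive and of bidimension $(k,k)$, so its class has type $(n-k,n-k)$. The class is integral: $\vartheta$ has the class of a point, and $\{\TS\}$ is integral by Lemma~\ref{current} and Poincar\'e duality.

Let $\nu$ be a positive volume form on $\PP^{k-2}$, and pull $\Theta$ and $\nu$ back to $Y$. Then $\langle\TS_{k,n},\Theta\wedge\nu\rangle<0$. For an irreducible $k$-dimensional subvariety $Z\subset Y$ with fibers $Z_y$ over $\PP^{k-2}$, Fubini's theorem gives
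\[
\int_Z\Theta\wedge\nu=\int_{y\in\PP^{k-2}}\Big(\int_{Z_y}\Theta\Big)\,\nu\ \ge\ 0 .
\]
Indeed, a general $Z_y$ is empty or of pure dimension two, and its push-forward to $X$ is an effective cycle. The inequality persists under nonnegative combinations and weak limits, so $\TS_{k,n}$ is not such a limit.
\end{proof}

\section{Supports of mollified currents}\label{sec-moll}

By a family of mollifiers we mean smooth, compactly supported probability densities $\mu_t$ on the group $(\CC^*)^n$ that tend weakly to the unit mass at the identity as $t\to0$. Convolution is taken in this group. We follow the deduction in \cite[\S7]{AB}, with Theorem~\ref{A} in place of pseudoconcavity. It rests on Gromov's passage from local to global convexity for smooth domains \cite[\S$\frac12$]{Gromov}, whose proof we include in the form needed.

\begin{lemma}\label{morse}
Let $m\ge2$, and let $A\subseteq\RR^n$ be a closed domain with smooth boundary and no $m$-cap. Let $L$ be an $m$-plane through an interior point $q$ of $A$. If an $(m-1)$-cycle $\zeta$ in $L\setminus A$ does not bound in $L\setminus\{q\}$, then it does not bound in $\RR^n\setminus A$.
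\end{lemma}

\begin{proof}
Let $\Omega$ be the closure of $\RR^n\setminus A$. In coordinates $(x,y)\in L\times L^\perp$ centered at $q$, put
\[
f=|x|^2+\rho\,|y|^2+\ell,\qquad \Omega_s=\Omega\cap\{f\le s\},
\]
where $\ell$ is a linear form of norm at most $1$. Fix $s$ with $|x|^2+|x|<s$ on $\zeta$, so that $\zeta$ lies in $\Omega_s$. Take $\rho$ so large that, for all such $\ell$, orthogonal projection maps $\Omega_s$ into $L\setminus\{q\}$. Then $\zeta$ does not bound in $\Omega_s$. Take $\ell$ small and generic, so that the only critical point of $f$ is interior to $A$, and $f|_{\partial A}$ is a Morse function.

As $s$ grows, $\Omega_s$ changes up to homotopy only by the attachment of a $j$-cell for each critical point of $f|_{\partial A}$ of index $j$ at which $\nabla f$ points into $\Omega$ \cite{Braess}. Near such a point $p$, write $A$ as the region below the graph of a function $h$ on $T_p\partial A$. The Hessian of $f|_{\partial A}$ at $p$ is $\operatorname{Hess}f+|\nabla f|\operatorname{Hess}h$, and the first term is positive definite. If $j\ge m$, then $\operatorname{Hess}h$ is negative definite on an $m$-plane, and a small disk about $p$ in that plane is a cap. Hence all attached cells have dimension less than $m$, and they cannot make $\zeta$ bound.
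\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Restrict $\TS_{k,n}$ to $(\CC^*)^n$. Its support is $\Log^{-1}(\FC_{k,n})$, where $\Log$ is $-\log|\cdot|$ in each coordinate. By positivity,
\[
\Supp(\mu_t\star\TS_{k,n})=\Log^{-1}(A_t),\qquad A_t=\FC_{k,n}+K_t,\quad K_t=\Log(\Supp\mu_t).
\]
Both $K_t$ and $A_t$ are the closures of their interiors. An $(n-k)$-cap for $A_t$ would be a cap for one of the translates $\FC_{k,n}+x$, $x\in K_t$. By Theorem~\ref{A} there is none.

Suppose that the supports have smooth boundary and converge to $\Log^{-1}(\FC_{k,n})$. Then the $A_t$ have smooth boundary and converge to $\FC_{k,n}$. The cycle $\zeta$ of \eqref{zeta} bounds a compact chain that misses $\FC_{k,n}$, and hence misses $A_t$ for small $t$. On the other hand, $K_t$ has interior points $x_t\to0$. By transversality, $\FC_{k,n}+x_t$ meets $L$ in a point $q$ inside $\gamma_1$ for small $t$. This point is interior to $A_t$, and $\zeta$ does not bound in $L\setminus\{q\}$. This contradicts Lemma~\ref{morse}.
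\end{proof}

\end{document}
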